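\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Orb}{{\mathcal O}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tK}{\widetilde K}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Fusion products and Garsia--Procesi monomials]
{Fusion products, Garsia--Procesi monomials and Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
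We give a short proof of Kedem's theorem on the fusion product of
symmetric power $\fsl_n$-modules: its multiplicity spaces are those of
the Specht modules in the Garsia--Procesi ring $R_\mu$, and their
characters are Kostka polynomials. The proof exhibits a monomial basis
of the fusion product. The monomials are counted by the Pieri rule for
Hall--Littlewood functions, and a single antisymmetrization shows that
they are independent. No defining relations are needed. The character
formula for $R_\mu$, on which the original proof relies, is obtained as
a consequence.
\end{abstract}

\maketitle

\section{Introduction}
Feigin and Loktev \cite{FL} showed how to put a grading on a tensor
product of finite-dimensional modules over a simple Lie algebra. One
regards the factors as evaluation modules of the current algebra at
distinct points, filters their product by degree, and passes to the
associated graded space. The result is called the graded tensor
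product, or fusion product. For symmetric powers of the vector
representation of $\fsl_n$, with degrees forming a partition $\mu$ of
$N$, the multiplicities in the ordinary tensor product are Kostka
numbers. The fusion product $\F^*_\mu$ therefore defines $q$-analogues
of these numbers.

The same numbers are the multiplicities of the Specht modules in the
space of functions on an $S_N$-orbit of type $\mu$ in $\C^N$. This
space is filtered by polynomial degree. Its associated graded ring
$R_\mu$ is known to be the cohomology ring of a Springer fiber
\cite{CP,GP}. Let $M_{\lambda,\mu}$ be the graded multiplicity space of
the Specht module $W_\lambda$ in $R_\mu$. The main theorem of Kedem's
paper \cite[Corollaries 7.5 and 7.6]{K} is that
\begin{equation}\label{main}
\F^*_\mu\simeq
\bigoplus_{\substack{\lambda\vdash N\\ \ell(\lambda)\le n}}
\pi_\lambda\otimes M_{\lambda,\mu},
\qquad
\ch_q\F^*_\mu=
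\sum_{\substack{\lambda\vdash N\\ \ell(\lambda)\le n}}
\tK_{\lambda,\mu}(q)\,\ch\pi_\lambda ,
\end{equation}
where the $\pi_\lambda$ are the irreducible $\fsl_n$-modules and
$\tK_{\lambda,\mu}(q)$ is the Kostka polynomial, normalized as in
(\ref{kostka}) below.

In this paper we prove (\ref{main}) for all $n$ and $\mu$ and all
distinct evaluation points. We assume only Schur--Weyl duality and
textbook identities for symmetric functions, the least elementary of
which is the Pieri rule (\ref{pieri}).

The proof in \cite{K} first treats $\mu=(1^N)$ by an inductive spanning
lemma, then passes to quotients, and finally quotes the character of
$R_\mu$ from Garsia and Procesi \cite{GP}. The first two steps belong
to Schur--Weyl duality for current algebras, of which \cite{KM} is a
recent account. The last step is a substantial theorem. In \cite{GP} it
is derived from a presentation of $R_\mu$ and a recursion for
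characters. Hanada \cite{H} derives it from the descent basis of
Carlsson and Chou \cite{CC} and Lascoux's catabolizability formula.
There are also ways to compute $\ch_q\F^*_\mu$ without $R_\mu$. Feigin,
Jimbo, Kedem, Loktev and Miwa \cite{FJKLM} use defining relations,
exact sequences and a functional model of the dual space to obtain a
supernomial formula, together with a recursive basis in the same
commuting currents that we use. The general theorems on fusion products
of Kirillov--Reshetikhin modules \cite{AK,N} apply as well.

Our argument needs no presentation, no spanning lemma and no tableau
formula for the Kostka polynomial. We take the monomials of \cite{GP}
and keep those whose exponents increase weakly along the blocks of a
Young subgroup. This one condition does three things. It is the
condition produced by inverting the Pieri rule, which gives the count.
It makes each monomial the leading term of its own symmetrization,
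which gives linear independence. Finally, it forces the exponents in
the last block to vanish, so that the symmetrization is a product of
currents applied to the cyclic vector. Both statements in (\ref{main})
follow at once.

Several ingredients are borrowed. The monomials, and the use of
elementary symmetric functions to reach the Kostka polynomials, come
from \cite{GP}. Lemma \ref{dual} is a form of the known triangularity
between these monomials and products of Vandermonde determinants; see
\cite{GP,BG,HR}. Writing symmetric functions in noncommuting operators,
as in Lemma \ref{hexp}, is a standard device; see \cite{FG}. Bases for
the invariants or anti-invariants of Young subgroups in $R_\mu$ were
constructed in \cite{BO,CC,H}, and \cite{H} uses such a basis to find
the character. Our contribution is the way these ideas are combined,
and no result of these papers is assumed.

Section 2 defines the two filtrations and places them on one vector
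space. Section 3 counts the monomials, and Section 4 proves their
independence. The proof of (\ref{main}) is completed in Section 5.
Section 6 is a supplement which covers the second definition of the
fusion product used in \cite{K}, with formal parameters. We do not
revisit the applications in \cite{K} to wedge products and to the limit
$N\to\infty$.

\section{The graded tensor product and the ring $R_\mu$}
We number the parts of a partition, and the rows of its diagram from
top to bottom, {\em starting from $0$}. Columns are numbered from $1$,
and $\mu'_c$ is the height of column $c$. The number of nonzero parts
is $\ell(\mu)$, and
$$
n(\mu)=\sum_i i\mu_i=\sum_c\binom{\mu'_c}{2}.
$$
Fix $n\ge2$, a partition $\mu=(\mu_0,\dots,\mu_{m-1})$ of $N\geq 1$
with $m$ nonzero parts, and distinct complex numbers
$a_0,\dots,a_{m-1}$.

Let $\pi=\C^n$, with basis $v_1,\dots,v_n$ and matrix units $E_{ij}$.
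Let $\n_-$ be spanned by the $E_{ij}$ with $i>j$, so that $v_1$ is the
highest weight vector. For $\lambda\vdash N$ with $\ell(\lambda)\le n$,
we write $\pi_\lambda$ for the irreducible module whose character is
the Schur polynomial $s_\lambda(x_1,\dots,x_n)$. Realize the symmetric
power $S^r\pi$ as the symmetric tensors in $\pi^{\otimes r}$, and put
$$
V_\mu=S^{\mu_0}\pi\otimes\cdots\otimes S^{\mu_{m-1}}\pi
\subset\pi^{\otimes N},\qquad w=v_1^{\otimes N}\in V_\mu .
$$
We make $V_\mu$ a module over $\fsl_n[t]=\fsl_n\otimes\C[t]$ by letting
$\xi\otimes t^r$ act on the factor $S^{\mu_i}\pi$ as $a_i^r\xi$. The
factors may be permuted together with the $a_i$, so nothing is lost by
assuming that the $\mu_i$ are ordered.

Let $\F^{(\le d)}\subset V_\mu$ be the span of the vectors
\begin{equation}\label{words}
(\xi_1\otimes t^{r_1})\cdots(\xi_s\otimes t^{r_s})\,w,
\qquad s\ge 0,\quad \xi_i\in\n_-,
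\end{equation}
with $r_1+\cdots+r_s\le d$. By the Poincar\'e--Birkhoff--Witt theorem,
allowing all $\xi_i\in\fsl_n$ gives the same space.

\begin{defn}[\cite{FL}]\label{fusion}
The graded tensor product is the graded $\fsl_n[t]$-module
$\F^*_\mu=\bigoplus_{d\ge0}\F^{(\le d)}/\F^{(\le d-1)}$.
\end{defn}

Now let $\mathcal X\in\C^N$ be the point whose coordinates are $a_0$
repeated $\mu_0$ times, then $a_1$ repeated $\mu_1$ times, and so on.
Let $\Orb_\mu$ be its $S_N$-orbit, and let
$I_\mu\subset\C[z]=\C[z_1,\dots,z_N]$ be the ideal of polynomials
vanishing on $\Orb_\mu$. Then $A_\mu=\C[z]/I_\mu$ is the algebra of all
functions on this finite set. Let $A_\mu^{(\le d)}$ be the image of the
polynomials of degree at most $d$. As in \cite[Section 3]{K}, define
$$
R_\mu=\gr A_\mu=\bigoplus_{d\ge0}A_\mu^{(\le d)}/A_\mu^{(\le d-1)},
\qquad
M_{\lambda,\mu}=\Hom_{S_N}(W_\lambda,R_\mu).
$$

The current algebra acts on $\pi^{\otimes N}\otimes A_\mu$ by
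\begin{equation}\label{action}
\xi\otimes t^r\mapsto\sum_{k=1}^N\xi^{(k)}\otimes z_k^r,
\end{equation}
where $\xi^{(k)}$ is $\xi$ acting in the $k$th factor. This commutes
with the diagonal action of $S_N$.

\begin{lem}\label{eval}
Evaluation at $\mathcal X$ is an isomorphism of $\fsl_n[t]$-modules
$(\pi^{\otimes N}\otimes A_\mu)^{S_N}\to V_\mu$. When the two spaces
are identified by it,
\begin{equation}\label{easy}
\F^{(\le d)}\subset(\pi^{\otimes N}\otimes A_\mu^{(\le d)})^{S_N}.
\end{equation}
\end{lem}
\begin{proof}
An invariant is an $S_N$-equivariant map $\Orb_\mu\to\pi^{\otimes N}$.
It is determined by its value at $\mathcal X$, which can be any tensor
fixed by the stabilizer of $\mathcal X$, that is, any element of
$V_\mu$. At $z=\mathcal X$ the operator (\ref{action}) becomes the
action of $\xi\otimes t^r$ on $V_\mu$. The inclusion holds because $w$
corresponds to the constant map $w\otimes1$, and (\ref{action}) raises
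degrees by at most $r$.
\end{proof}

We keep this identification from now on. Our task is to show that
(\ref{easy}) is an equality and to compute its character. We do so one
weight space at a time.

By a {\em weight} we mean $\alpha\in\Z_{\ge0}^n$ with
$\alpha_1+\cdots+\alpha_n=N$. Given $\alpha$, let
$j_1\ge\cdots\ge j_N$ be the sequence in which each $j$ occurs
$\alpha_j$ times, and put
$v_\alpha=v_{j_1}\otimes\cdots\otimes v_{j_N}$. The {\em blocks} of
$\alpha$ are the intervals $\{k:j_k=j\}$. From left to right, their
lengths are $\alpha_n,\dots,\alpha_1$. Let $S_\alpha\subset S_N$ be the
subgroup preserving each block. The group $S_N$ permutes the basis
tensors of weight $\alpha$ transitively, and $S_\alpha$ is the
stabilizer of $v_\alpha$. Hence, for any $S_N$-module $A$, taking the
coefficient of $v_\alpha$ is an isomorphism
\begin{equation}\label{weight}
\bigl(\text{weight $\alpha$ subspace of }
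(\pi^{\otimes N}\otimes A)^{S_N}\bigr)
\ \xrightarrow{\ \sim\ }\ A^{S_\alpha}.
\end{equation}

\section{Paths of partitions and the Kostka polynomials}
We first state the facts taken from \cite{Mac}. Let $e_r$, $h_r$,
$m_\lambda$ and $s_\lambda$ be the elementary, complete, monomial and
Schur symmetric functions in an auxiliary infinite set of variables,
and let $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_n}$. The series
$\sum_r(-1)^re_r$ and $\sum_rh_r$ are inverse to each other
\cite[I.2]{Mac}. The Cauchy identity \cite[I.4]{Mac} in degree $N$ reads
\begin{equation}\label{cauchy}
\sum_\alpha x^\alpha h_\alpha=
\sum_{\lambda\vdash N,\ \ell(\lambda)\le n}
s_\lambda(x_1,\dots,x_n)\,s_\lambda .
\end{equation}
The Hall--Littlewood functions $P_\nu(q)$ form a homogeneous basis of
the symmetric functions over $\Z[q]$, with $P_\emptyset=1$ and
$P_\nu(1)=m_\nu$ \cite[III.2]{Mac}. They satisfy the Pieri rule
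\cite[III, (3.2)]{Mac}
\begin{equation}\label{pieri}
e_rP_\nu(q)=\sum_{|\kappa|=|\nu|+r}\ \prod_{c\ge1}
\qbin{\kappa'_c-\kappa'_{c+1}}{\kappa'_c-\nu'_c}_{q}\,P_\kappa(q),
\end{equation}
where the Gaussian binomial $\qbin{s}{k}_q$ is zero unless
$0\le k\le s$. The Kostka polynomials are defined by
$s_\lambda=\sum_\nu K_{\lambda,\nu}(q)P_\nu(q)$. Setting
$\tP_\nu=q^{-n(\nu)}P_\nu(q^{-1})$, we can write this as
\begin{equation}\label{kostka}
s_\lambda=\sum_\nu\tK_{\lambda,\nu}(q)\,\tP_\nu,
\qquad
\tK_{\lambda,\nu}(q)=q^{n(\nu)}K_{\lambda,\nu}(q^{-1}).
\end{equation}

For a partition $\kappa$ and $0\le i<\ell(\kappa)$, the {\em move} $i$
subtracts $1$ from $\kappa_i$ and sorts the parts. Call the result
$\kappa^{(i)}$. On the diagram, the move deletes the lowest box of the
column in which row $i$ ends. In particular, the deleted box lies in
row $i$ or below, and rows $0,\dots,i-1$ are unchanged.

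\begin{defn}
A sequence $b=(b_1,\dots,b_r)$ is a path from $\kappa$ to $\nu$ if the
moves $b_1,\dots,b_r$ can be applied to $\kappa$ in this order and
yield $\nu$. Write $|b|=b_1+\cdots+b_r$. Let $B_\mu$ be the set of
paths from $\mu$ to $\emptyset$, and let $B_\mu^\alpha$ consist of
those which are weakly increasing on each block of $\alpha$.
\end{defn}

The $z^b=z_1^{b_1}\cdots z_N^{b_N}$ with $b\in B_\mu$ are the
Garsia--Procesi monomials. For example,
$$
B_{(2,2)}=\{0000,\ 0010,\ 0100,\ 1000,\ 1010,\ 1100\}.
$$

\begin{lem}\label{hexp}
For every weight $\alpha$, the coefficient of $\tP_\mu$ in $h_\alpha$
is $\sum_{b\in B^\alpha_\mu}q^{|b|}$.
\end{lem}
\begin{proof}
We work over $\Z[q^{\pm1}]$, modulo symmetric functions of degree
greater than $N$. Define linear operators $U_0,\dots,U_{N-1}$, each of
degree $1$, by
$$
U_i\tP_\nu=q^i\sum_{\kappa:\ \kappa^{(i)}=\nu}\tP_\kappa .
$$
The coefficient of $\tP_\kappa$ in $U_{b_1}\cdots U_{b_r}\tP_\nu$ is
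$q^{|b|}$ if $b$ is a path from $\kappa$ to $\nu$, and zero otherwise.
We claim that multiplication by $e_r$ is the operator
\begin{equation}\label{er}
e_r=\sum_{b_1>\cdots>b_r}U_{b_1}\cdots U_{b_r}.
\end{equation}

Since the move $i$ leaves the rows above row $i$ unchanged, a strictly
decreasing path from $\kappa$ is just a set of rows of $\kappa$, each
to be shortened by one box. The path ends at $\nu$ exactly when, for
every $c$, the set contains $\kappa'_c-\nu'_c$ of the rows of length
$c$. These rows are numbered $\kappa'_{c+1},\dots,\kappa'_c-1$. The
largest possible sum of the chosen numbers is
$$
\nu'_c+(\nu'_c+1)+\cdots+(\kappa'_c-1)
=\binom{\kappa'_c}{2}-\binom{\nu'_c}{2},
$$
and the generating function for the amount by which the sum falls short
of this maximum is a Gaussian binomial. Taking the product over $c$, we
see that the sum of $q^{|b|}$ over strictly decreasing paths from
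$\kappa$ to $\nu$ is
$$
q^{n(\kappa)-n(\nu)}\prod_{c\ge1}
\qbin{\kappa'_c-\kappa'_{c+1}}{\kappa'_c-\nu'_c}_{q^{-1}} .
$$
By (\ref{pieri}) this is the coefficient of $\tP_\kappa$ in
$e_r\tP_\nu$, which proves (\ref{er}).

Thus $\sum_r(-1)^re_r=(1-U_{N-1})\cdots(1-U_0)$. The $U_i$ are
nilpotent, so we may invert both sides:
$$
\sum_rh_r=(1-U_0)^{-1}\cdots(1-U_{N-1})^{-1}.
$$
In degree $r$ this says that
$h_r=\sum_{b_1\le\cdots\le b_r}U_{b_1}\cdots U_{b_r}$. The lemma
follows on applying $h_{\alpha_n}\cdots h_{\alpha_1}$ to
$1=\tP_\emptyset$.
\end{proof}

\begin{cor}\label{count}
We have $|B^\alpha_\mu|=\dim A_\mu^{S_\alpha}$ for every weight
$\alpha$, and
\begin{equation}\label{gf}
\sum_\alpha x^\alpha\sum_{b\in B^\alpha_\mu}q^{|b|}
=\sum_{\lambda\vdash N,\ \ell(\lambda)\le n}
\tK_{\lambda,\mu}(q)\,s_\lambda(x_1,\dots,x_n).
\end{equation}
\end{cor}
\begin{proof}
At $q=1$ the lemma says that $|B^\alpha_\mu|$ is the coefficient of
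$m_\mu$ in $h_\alpha$. This is the number of matrices over $\Z_{\ge0}$
with row sums $\mu$ and column sums $\alpha$. Such matrices classify
the $S_\alpha$-orbits in $\Orb_\mu$, by recording how often each $a_i$
occurs in each block. The number of orbits is $\dim A_\mu^{S_\alpha}$.
To obtain (\ref{gf}), take the coefficient of $\tP_\mu$ in
(\ref{cauchy}), using the lemma on the left and (\ref{kostka}) on the
right.
\end{proof}

\section{Polynomial functions on the orbit}
Define a total order on $\Z_{\ge0}^N$ as follows: $c\prec b$ if
$|c|<|b|$, or if $|c|=|b|$ and $c_k>b_k$ at the first index $k$ where
the two differ. This order is preserved by translations.

\begin{lem}\label{dual}
For each $b\in B_\mu$ there is a linear functional $\psi_b$ on $\C[z]$
which vanishes on $I_\mu$ and satisfies
$$
\psi_b(z^b)=1,\qquad \psi_b(z^c)=0\quad\text{for all } c\prec b.
$$
\end{lem}
\begin{proof}
Follow the path $b$, and write the label $k$ in the box of $\mu$
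deleted at the $k$th step. Let $\rho_k$ be the row of this box, so that
$\rho_k\ge b_k$. Each column is deleted from the bottom up. Therefore,
if $k_1<\cdots<k_h$ are the labels in a column, then
\begin{equation}\label{stair}
(\rho_{k_1},\dots,\rho_{k_h})=(h-1,\dots,1,0).
\end{equation}
Let $\Alt=\sum_\sigma\sgn(\sigma)\sigma$, summed over the
$\sigma\in S_N$ which preserve the set of labels of each column. By
(\ref{stair}), $\Delta=\Alt(z^\rho)$ is the product of the Vandermonde
determinants of the columns. The point
$p=(a_{\rho_1},\dots,a_{\rho_N})$ lies in $\Orb_\mu$, because row $i$
has $\mu_i$ boxes. Moreover $\Delta(p)\ne0$, because the $a_i$ are
distinct. Define
\begin{equation}\label{psi}
\psi_b(f)=\frac{\Alt(z^{\rho-b}f)(p)}{\Delta(p)} .
\end{equation}
Then $\psi_b(z^b)=1$. Also $\psi_b(I_\mu)=0$, since $I_\mu$ is an
$S_N$-stable ideal of polynomials vanishing at $p$.

Suppose that $\psi_b(z^c)\ne0$, and put $\gamma=c+\rho-b$. As
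$\Alt(z^\gamma)\neq0$, the entries of $\gamma$ belonging to any one
column are distinct nonnegative integers. Comparing with (\ref{stair}),
either $|\gamma|>|\rho|$, or $\gamma$ is a rearrangement of $\rho$
within columns. In the second case, if $\gamma\ne\rho$ then
$\rho_k>\gamma_k$ at the first difference, because $\rho$ lists the
entries of each column in decreasing order. In every case
$\gamma\succeq\rho$, that is, $c\succeq b$.
\end{proof}

For $b\in B^\alpha_\mu$, let
$f_{\alpha,b}=\sum_{\sigma\in S_\alpha}\sigma(z^b)$.

\begin{lem}\label{invariants}
For every $d$, the classes of the $f_{\alpha,b}$ with
$b\in B^\alpha_\mu$ and $|b|\le d$ form a basis of
$(A_\mu^{(\le d)})^{S_\alpha}$.
\end{lem}
\begin{proof}
Since $b$ increases weakly on each block, any rearrangement $c\ne b$
within blocks has $c_k>b_k$ at the first difference. Hence
\begin{equation}\label{lead}
f_{\alpha,b}=(\text{a positive integer})\cdot z^b
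+(\text{terms $z^c$ with $c\prec b$}).
\end{equation}
Let $f$ be a nontrivial linear combination of the $f_{\alpha,c}$,
$c\in B^\alpha_\mu$, and let $b$ be the largest index which occurs in
it. By (\ref{lead}) and Lemma \ref{dual}, $\psi_b(f)\ne0$. But $\psi_b$
vanishes on $I_\mu$ and on all polynomials of degree less than $|b|$.
So the class of $f$ is nonzero, and it can lie in $A_\mu^{(\le d)}$
only if $|b|\le d$, in which case $|c|\le d$ for every index $c$
occurring in $f$.

The first conclusion shows that the $f_{\alpha,c}$ are independent in
$A_\mu^{S_\alpha}$. By Corollary \ref{count} they are a basis of this
space. The second conclusion then shows that
$(A_\mu^{(\le d)})^{S_\alpha}$ is spanned by those with $|c|\le d$.
\end{proof}

\section{Fusion product of symmetric powers}
For a weight $\alpha$, with its sequence $j_1\ge\cdots\ge j_N$, and for
$b\in B^\alpha_\mu$, define
$$
u_{\alpha,b}=\prod_{k=1}^{N-\alpha_1}
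\bigl(E_{j_k,1}\otimes t^{b_k}\bigr)\,w\ \in\ \F^{(\le|b|)} .
$$
Here every $j_k$ is greater than $1$, so the currents lie in $\n_-[t]$
and commute with each other. The vector $u_{\alpha,b}$ has weight
$\alpha$.

\begin{thm}\label{basis}
For every $d$ we have
$\F^{(\le d)}=(\pi^{\otimes N}\otimes A_\mu^{(\le d)})^{S_N}$, and the
vectors $u_{\alpha,b}$ with $|b|\le d$ form a basis of this space.
Consequently, as graded $\fsl_n[t]$-modules,
$$
\F^*_\mu\simeq(\pi^{\otimes N}\otimes R_\mu)^{S_N}.
$$
\end{thm}
\begin{proof}
The last move of a path $b\in B^\alpha_\mu$ is applied to a single box,
so $b_N=0$. Since $b$ increases weakly on blocks, it follows that
$b_k=0$ for all $k>N-\alpha_1$.

Expand $u_{\alpha,b}$ by (\ref{action}). As $E_{i1}E_{j1}=0$ for
$i,j>1$, the currents in a nonzero term act on distinct tensor factors.
Such a term is a multiple of $v_\alpha$ exactly when, for each $k$, the
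$k$th current acts on a factor in the same block as $k$. The
coefficient of $v_\alpha$ in $u_{\alpha,b}$ is therefore
\begin{equation}\label{coef}
\frac1{\alpha_1!}\sum_{\sigma\in S_\alpha}
\prod_{k=1}^{N-\alpha_1}z_{\sigma(k)}^{b_k}
=\frac{f_{\alpha,b}}{\alpha_1!}.
\end{equation}
By (\ref{weight}) and Lemma \ref{invariants}, the $u_{\alpha,b}$ with
$|b|\le d$ are a basis of the right side of (\ref{easy}). They all lie
in the left side, so the two sides are equal. The last assertion
follows because taking $S_N$-invariants is exact.
\end{proof}

For instance, take $n=2$ and $\mu=(2,2)$, and write
$E[r]=E_{21}\otimes t^r$. The basis is obtained by applying to $w$ the
nine monomials
\begin{gather*}
1;\qquad E[0],\ E[1];\qquad E[0]^2,\ E[0]E[1],\ E[1]^2;\\
E[0]^3,\ E[0]^2E[1];\qquad E[0]^4,
\end{gather*}
and the character is $s_{(4)}+q\,s_{(3,1)}+q^2s_{(2,2)}$.

We can now read off the two statements in (\ref{main}).

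\begin{cor}\label{decomp}
As graded $\fsl_n$-modules,
$$
\F^*_\mu\simeq\bigoplus_{\lambda\vdash N,\ \ell(\lambda)\le n}
\pi_\lambda\otimes M_{\lambda,\mu}.
$$
\end{cor}
\begin{proof}
By Schur--Weyl duality, $\pi^{\otimes N}$ is the sum of
$\pi_\lambda\otimes W_\lambda$ over these $\lambda$. Since $W_\lambda$
is self-dual, $(W_\lambda\otimes R_\mu)^{S_N}\simeq M_{\lambda,\mu}$.
Now apply Theorem \ref{basis}.
\end{proof}

\begin{cor}\label{character}
The graded character of the fusion product is
$$
\ch_q\F^*_\mu=\sum_{\lambda\vdash N,\ \ell(\lambda)\le n}
\tK_{\lambda,\mu}(q)\,\ch\pi_\lambda .
$$
Moreover, $\ch_qM_{\lambda,\mu}=\tK_{\lambda,\mu}(q)$ for every
$\lambda\vdash N$.
\end{cor}
\begin{proof}
By Theorem \ref{basis}, $\F^*_\mu$ has a basis with one vector of
weight $\alpha$ and degree $|b|$ for each $\alpha$ and each
$b\in B^\alpha_\mu$. So the first formula is (\ref{gf}). The space
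$M_{\lambda,\mu}$ does not depend on $n$. Taking $n\ge N$ and comparing
with Corollary \ref{decomp} gives the second formula.
\end{proof}

The second formula is the theorem of Garsia and Procesi \cite{GP}.

\section{Formal evaluation parameters}
In \cite[Definition 2.2]{K} the graded tensor product is also defined
with the $a_i$ taken to be variables. We check that the same basis
serves for this definition.

Let $D=\C[a_0,\dots,a_{m-1}]$ be the polynomial ring, graded by degree,
and let $D_+$ be the ideal generated by the $a_i$. The algebra
$\fsl_n[t]$ acts $D$-linearly on $V_\mu\otimes D$, by the same rule as
in Section 2. Let $\F^{(d)}$ be the $\C$-span of the vectors
(\ref{words}) with $r_1+\cdots+r_s=d$. These are homogeneous of degree
$d$, and $L=\sum_dD\,\F^{(d)}$ is a graded $\fsl_n[t]$-submodule. The
formal graded tensor product is
$$
\bigoplus_{d\geq 0}\ \F^{(d)}\Big/
\Bigl(\F^{(d)}\cap\sum_{e<d}D\,\F^{(e)}\Bigr)\ =\ L/D_+L .
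$$

\begin{thm}
The $u_{\alpha,b}$ form a basis of $L$ over $D$. Specializing the $a_i$
to any distinct complex numbers induces an isomorphism of graded
$\fsl_n[t]$-modules $L/D_+L\simeq\F^*_\mu$. In particular,
$\F^*_\mu$ does not depend on the evaluation points, and
\textup{(\ref{main})} holds for both definitions.
\end{thm}
\begin{proof}
The proof of Theorem \ref{basis} is valid over any field of
characteristic zero, in particular over the fraction field $\mathbb K$
of $D$. So the $u_{\alpha,b}$ are a basis of $V_\mu\otimes\mathbb K$.
Let $u$ be a vector of the form (\ref{words}) and of weight $\alpha$;
such vectors generate $L$. Write
$u=\sum_{c\in B^\alpha_\mu}g_cu_{\alpha,c}$ with $g_c\in\mathbb K$.
We must show that $g_c\in D$.

By (\ref{action}), the coefficient of $v_\alpha$ in $u$ is the class of
a polynomial $f\in\C[z]$. By (\ref{coef}),
$$
\alpha_1!\,\psi_b(f)=\sum_{c\in B^\alpha_\mu}\psi_b(f_{\alpha,c})\,g_c
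\qquad(b\in B^\alpha_\mu).
$$
In (\ref{psi}), $\Delta$ divides every polynomial in the image of
$\Alt$. Hence $\psi_b$ maps $\C[z]$ into $D$. By (\ref{lead}) and Lemma
\ref{dual}, the matrix $(\psi_b(f_{\alpha,c}))$ is triangular, with
positive integers on the diagonal. It is therefore invertible over $D$,
and $g_c\in D$.

Specialization commutes with $\fsl_n[t]$. It sends the degree $d$ part
of $L$ into $\F^{(\le d)}$, and that of $D_+L$ into $\F^{(\le d-1)}$.
It thus induces a map of graded modules $L/D_+L\to\F^*_\mu$. This map
carries the classes of the $u_{\alpha,b}$, which are a basis of
$L/D_+L$, to the basis of $\F^*_\mu$ given by Theorem \ref{basis}.
\end{proof}

\end{document}
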